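\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Very split groups and simple abelian surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a simple abelian surface over $\F_q$ whose group of rational points
has invariant factors $n_1$, $n_1n_2$, $n_1n_2n_3$, $n_1n_2n_3n_4$.
David, Garton, Scherr, Shankar, Smith, and Thompson proved that such a group
cannot occur when $n_1$ is very large, and that it occurs with density zero in
a wider range. We give a short proof of both results, based on the $2\times2$
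minors of $1-F$, where $F$ is the Frobenius endomorphism. The proof shows that
$n_1<5n_2^{-1/4}n_3^{1/2}n_4^{1/4}$ always holds (Theorem~\ref{bound}), so that
the set of density zero is eventually empty (Theorem~\ref{empty}).
\end{abstract}

\maketitle

\section{Introduction}

The rational points of an elliptic curve over a finite field form a group of
the shape $\Z/n_1\Z\times\Z/n_1n_2\Z$. Banks, Pappalardi, and
Shparlinski~\cite{BPS} asked how many pairs $(n_1,n_2)$ are realized as the
curve and the field vary. They predicted that the ``very split'' groups, those
with $n_1$ much larger than $n_2$, are rarely realized, and Chandee, David,
Koukoulopoulos, and Smith~\cite{CDKS} confirmed this.

This paper concerns the same problem in dimension two. Let $q$ be a power of a
prime $p$, and let $A$ be an abelian surface over $\F_q$. There are unique
positive integers $n_1,n_2,n_3,n_4$ such that $A(\F_q)$ is isomorphic to
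\[
G(n_1,n_2,n_3,n_4):=
\Z/n_1\Z\times\Z/n_1n_2\Z\times\Z/n_1n_2n_3\Z\times\Z/n_1n_2n_3n_4\Z .
\]
We call $A$ simple if it is not $\F_q$-isogenous to a product of two elliptic
curves. For $N_1,N_2,N_3,N_4\ge1$, let $S(N_1,N_2,N_3,N_4)$ consist of those
$(n_1,n_2,n_3,n_4)$ with $N_j\le n_j\le 2N_j$ for each $j$ such that
$G(n_1,n_2,n_3,n_4)$ is the group of points of a simple abelian surface over
some finite field.

David, Garton, Scherr, Shankar, Smith, and Thompson proved two theorems about
these groups. The first \cite[Theorem~1.1]{DGSSST} is that no simple surface
has group $G(n_1,n_2,n_3,n_4)$ when
\begin{equation}\label{old1}
n_1\ge 60\,n_2^{1/4}n_3^{3/2}n_4^{3/4}+1 .
\end{equation}
The second \cite[Theorem~1.2]{DGSSST} is that, as $N_2N_4\to\infty$,
\begin{equation}\label{old2}
\#S(N_1,N_2,N_3,N_4)=o(N_1N_2N_3N_4)
\quad\text{provided that}\quad
\frac{N_1N_2^{1/4}}{N_3^{1/2}N_4^{1/4}}\to\infty .
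\end{equation}
They derive congruences from Rybakov's criterion~\cite{Ryb} and use them to
show that $2n_3\sqrt{n_2n_4}$ must be very close to an integer. The first
theorem then requires a Diophantine estimate for square roots, and the second
an equidistribution theorem proved with exponential sums.

We obtain both theorems, in a stronger form, without these tools. Our first
result excludes every quadruple satisfying~\eqref{old1}.

\begin{thm}\label{bound}
Let $n_1,n_2,n_3,n_4$ be positive integers with
\[
n_1\ge 5\,n_2^{-1/4}n_3^{1/2}n_4^{1/4}.
\]
Then $G(n_1,n_2,n_3,n_4)$ is not the group of points of any simple abelian
surface over any finite field.
\end{thm}

Our second result implies~\eqref{old2}, and shows that the set counted there is
empty from some point on.

\begin{thm}\label{empty}
The set $S(N_1,N_2,N_3,N_4)$ is empty whenever
\[
\frac{N_1N_2^{1/4}}{N_3^{1/2}N_4^{1/4}}\ge 9 .
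\]
\end{thm}

The idea is as follows. The Weil polynomial of $A$ factors over the reals as
$(T^2-t_1T+q)(T^2-t_2T+q)$. The numbers $q+1-t_1$ and $q+1-t_2$ are eigenvalues
of the matrix of $2\times2$ minors of $1-F$, and $n_1^2n_2$ divides all these
minors. Hence $n_1^2n_2$ divides $t_1-t_2$, which has absolute value at most
$4\sqrt q$. This bounds $n_1^2n_2$ unless $t_1=t_2$, and that case is easily
handled for simple surfaces.

Parts of this argument have precedents. Comparing invariant factors with
eigenvalues through exterior powers is the classical way to show that a Newton
polygon lies above a Hodge polygon (see \cite[Chapter~4]{Ked}), and Rybakov
applied that comparison to $1-F$ in~\cite{Ryb}. The divisibility of $t_1-t_2$
by $n_1^2n_2$ is equivalent to the congruence of \cite[Lemma~3.2]{DGSSST}.
A version modulo a prime, for Jacobians, appears in the proof of
\cite[Theorem~6]{Rav}. Our contribution is to read this divisibility directly
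from the minors, and to compare it with the size of $t_1-t_2$. No result
of~\cite{DGSSST} is used below.

\section{Weil polynomials and Tate modules}\label{background}

We collect the standard facts that we need; see \cite[\S\S6, 19, 21]{Mum}.
Let $A/\F_q$ be an abelian surface with Frobenius endomorphism $F$. The group
$A(\overline{\F}_q)$ has at most $p^2$ points killed by $p$. For a prime
$\ell\ne p$, the Tate module $T_\ell A$ is free of rank $4$ over $\Z_\ell$. The
characteristic polynomial of $F$ on $T_\ell A$ is the Weil polynomial
\[
f_A(T)=T^4+a_1T^3+a_2T^2+a_1qT+q^2\in\Z[T],
\]
which does not depend on $\ell$. By Weil's theorem, its roots have absolute
value $\sqrt q$, and they can be listed, with multiplicity, as
$\alpha_1$, $\alpha_2$, $\alpha_3=\bar\alpha_1$, $\alpha_4=\bar\alpha_2$.
Moreover,
\begin{equation}\label{weil}
\#A(\F_q)=f_A(1)\ge(\sqrt q-1)^4 .
\end{equation}
For $i=1,2$, put $t_i=\alpha_i+\bar\alpha_i\in[-2\sqrt q,2\sqrt q]$. Then
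$f_A(T)=(T^2-t_1T+q)(T^2-t_2T+q)$, and comparing coefficients gives
\begin{equation}\label{disc}
t_1+t_2=-a_1\in\Z,\qquad (t_1-t_2)^2=a_1^2-4a_2+8q\in\Z .
\end{equation}

For $\ell\neq p$, the $\ell$-primary part of the group of points is
\begin{equation}\label{coker}
A(\F_q)_\ell\simeq T_\ell A/(1-F)T_\ell A .
\end{equation}
To see this, apply the snake lemma to $1-F$ acting on
\[
0\to T_\ell A\to T_\ell A\otimes\Q_\ell\to A(\overline{\F}_q)[\ell^\infty]\to0,
\]
noting that $1-F$ is bijective on the middle term because $f_A(1)\ne0$.

Simplicity will enter only through the following well-known consequence of
Honda--Tate theory. It goes back to Waterhouse~\cite{Wat} and Xing~\cite{Xing},
and is contained in \cite[Theorem~2.9]{MN}.

\begin{thm}[Waterhouse, Xing]\label{list}
If $A/\F_q$ is a simple abelian surface and $f_A(T)$ is reducible over $\Q$,
then $f_A(T)$ is one of $(T^2-q)^2$, $(T^2+q)^2$, and $(T^2\pm\sqrt q\,T+q)^2$.
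\end{thm}

\section{Key proposition}

Both theorems are consequences of the following inequality.

\begin{prop}\label{key}
If $A/\F_q$ is a simple abelian surface with
$A(\F_q)\simeq G(n_1,n_2,n_3,n_4)$, then
\[
n_1^2n_2\le4\sqrt q .
\]
\end{prop}

From now on we write $m=n_1^2n_2$. We begin with a lemma that holds for every
abelian surface.

\begin{lemma}\label{minors}
Suppose that $A(\F_q)\simeq G(n_1,n_2,n_3,n_4)$. Then $p\nmid m$, and
$(1-\alpha_i)(1-\alpha_j)/m$ is an algebraic integer for $1\le i<j\le4$.
\end{lemma}

\begin{proof}
By the theorem on symmetric polynomials, the monic polynomial
\[
P(X)=\prod_{1\le i<j\le4}\left(X-\frac{(1-\alpha_i)(1-\alpha_j)}{m}\right)
\]
has coefficients in $\Z[1/m]$. To prove that $P\in\Z[X]$, it is therefore
enough to show that $P\in\Z_\ell[X]$ for each prime $\ell\mid m$.

Such a prime divides $n_1n_2$, so $A(\F_q)$ contains $(\Z/\ell\Z)^3$. Hence
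$\ell\ne p$, which proves the first assertion. Let $M$ be the matrix of $1-F$
in a basis of $T_\ell A$. By~\eqref{coker} and the Smith normal form, $M=UDV$
with $U,V\in\mathrm{GL}_4(\Z_\ell)$ and
\[
D=\mathrm{diag}(n_1,\ n_1n_2,\ n_1n_2n_3,\ n_1n_2n_3n_4).
\]
Every $2\times2$ minor of $D$ is a multiple of $m$. The matrix
$\wedge^2M=(\wedge^2U)(\wedge^2D)(\wedge^2V)$ of $2\times 2$ minors of $M$
therefore has entries in $m\Z_\ell$. The eigenvalues of $\wedge^2M$ are the
products $(1-\alpha_i)(1-\alpha_j)$ with $i<j$. Thus $P$ is the characteristic
polynomial of $m^{-1}\wedge^2M$, a matrix over $\Z_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose first that $t_1\ne t_2$. Since $(1-\alpha_i)(1-\bar\alpha_i)=q+1-t_i$,
Lemma~\ref{minors} shows that $(t_1-t_2)/m$ is an algebraic integer. Its square
is rational by~\eqref{disc}, and so is a positive integer. Therefore
\[
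m\le|t_1-t_2|\le4\sqrt q .
\]

Now suppose that $t_1=t_2=t$. Then $t\in\Q$ by~\eqref{disc}, and
$f_A(T)=(T^2-tT+q)^2$, so Theorem~\ref{list} gives $t^2\in\{0,q\}$. The roots
of $f_A$ are $\alpha,\alpha,\bar\alpha,\bar\alpha$, where $\alpha=\alpha_1$.
Hence Lemma~\ref{minors} applies to each of the three products on the right of
\[
t^2-4q=(\alpha-\bar\alpha)^2
=(1-\alpha)^2-2(1-\alpha)(1-\bar\alpha)+(1-\bar\alpha)^2 .
\]
It follows that $m$ divides $4q$ or $3q$. As $p\nmid m$, we get
$m\le4\le4\sqrt q$.
\end{proof}

\begin{rmk}
Simplicity was used only when $t_1=t_2$, and there it cannot be dropped. By
\cite[Theorem~4.1]{Wat}, there is an elliptic curve $E/\F_{p^2}$ whose
Frobenius endomorphism is multiplication by $p$. The group of points of
$E\times E$ is then $G(p-1,1,1,1)$.
\end{rmk}

\section{Proofs of Theorems~\ref{bound} and~\ref{empty}}

It remains to eliminate $q$ from Proposition~\ref{key}.

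\begin{proof}[Proof of Theorem~\ref{bound}]
Let $A/\F_q$ be a simple abelian surface with group $G(n_1,n_2,n_3,n_4)$, and
put
\[
y=\bigl(\#A(\F_q)\bigr)^{1/4}=n_1n_2^{3/4}n_3^{1/2}n_4^{1/4}.
\]
If $y>4$, then Proposition~\ref{key} and~\eqref{weil} give
$m\le4\sqrt q\le4(y+1)<5y$. If $y\le4$, then $m\le y^2<5y$ directly from the
definitions. In either case,
\begin{equation}\label{final}
\frac{n_1n_2^{1/4}}{n_3^{1/2}n_4^{1/4}}=\frac my<5 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{empty}]
If $(n_1,n_2,n_3,n_4)\in S(N_1,N_2,N_3,N_4)$, then~\eqref{final} yields
\[
\frac{N_1N_2^{1/4}}{N_3^{1/2}N_4^{1/4}}
\le2^{3/4}\,\frac{n_1n_2^{1/4}}{n_3^{1/2}n_4^{1/4}}
<5\cdot2^{3/4}<9 .\qedhere
\]
\end{proof}

\end{document}
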